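\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\relcat}{relcat}
\DeclareMathOperator{\Pushcat}{Pushcat}
\DeclareMathOperator{\Relcat}{Relcat}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\compl}{compl}
\DeclareMathOperator{\Compl}{Compl}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gd}{gd}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Duality and strong relative category]{Poincar\'e duality, geometric dimension and strong relative category}
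\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doeraene and El Haouari approximated sectional category, up to one, by relative, pushout and strong relative category. We show that Poincar\'e duality makes these approximations exact. If a closed manifold is cut into two pieces, then, in a metastable range, the four invariants of the inclusion of one piece coincide, and they exceed by exactly one the sectional category of the boundary in the other piece.

In this range, the topological complexity of a closed manifold equals its strong complexity, and it is one more than the sectional category of the unit tangent bundle in the configuration space of two points.

A $7$-manifold shows that the range of the general theorem cannot be enlarged by one. It also separates pushout category from strong relative category. Finally, the strong category of an aspherical complex is the geometric dimension of its fundamental group, so category and strong category can differ for aspherical complexes.
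\end{abstract}

\maketitle

Doeraene and El Haouari \cite{DH} attach four integers to a map $\iota$ and prove that
$$\secat(\iota)\leq\relcat(\iota)\leq\Pushcat(\iota)\leq\Relcat(\iota)\leq\secat(\iota)+1 .$$
For the diagonal of a space, the first is Farber's \emph{topological complexity} and the last is the \emph{strong complexity}, which measures how many homotopy pushouts are needed to build the square of the space from its diagonal. We ask when the two ends of this chain agree.

Section 1 treats general maps. Its main result, Theorem \ref{duality}, concerns a closed manifold $X=N\cup C$ cut along a hypersurface. A cover of $X$ by sets which deform into $N$ need not contain $N$ as one of its members. The theorem says that, in a metastable range, one may always start with $N$ and waste nothing, and that the other sets may be deformed inside $C$. The equality of the four invariants follows. The key step, Proposition \ref{stable}, is a stable statement which holds in all dimensions. Example \ref{seven} marks the limit of the theorem. At the end of the section, Theorem \ref{aspherical} identifies the strong category of a $K(G,1)$ with the geometric dimension of $G$.

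Section 2 applies duality to the diagonal. For a closed manifold $M$ in the same range, Theorem \ref{complexity} gives
$$\compl(M)=\Compl(M)=1+\secat\bigl(SM\to F(M,2)\bigr),$$
where $SM$ is the unit tangent bundle and $F(M,2)$ is the space of pairs of distinct points. This covers simply connected symplectic manifolds, negatively curved manifolds and almost all real projective spaces. The analogue for higher complexities covers all closed aspherical manifolds of dimension at least two.

The closest earlier results are the following. The relative category of the diagonal is the monoidal complexity of Iwase and Sakai \cite{IS}, see \cite{CGV}. Dranishnikov \cite{Dra14} proved that it equals topological complexity under a hypothesis on dimension and connectivity, and \cite{DH2} does the same for general maps. Our hypothesis implies Dranishnikov's, so what is new for the diagonal is the statement on strong complexity and the formula on $F(M,2)$. Clapp and Puppe \cite{CP} compared category and strong category in a similar range, and Singhof \cite{Sin} used engulfing to improve categorical covers of manifolds. A model for our formula is the case of projective spaces, where complexity is an immersion dimension \cite{AGJ,FTY}. The Euler class that we use is taken from \cite{KW}. The idea of combining category with Poincar\'e duality appears, rationally, in \cite{FHL}.

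These results fall short of a complete comparison. They add nothing on the conjecture of Iwase and Sakai, and we have not decided whether strong complexity can exceed monoidal complexity outside our range.

Spaces are well-pointed and have the homotopy type of CW complexes, and manifolds are smooth. All invariants are normalized to vanish on homotopy equivalences. A map is \emph{$r$-connected} if its homotopy fibres are $(r-1)$-connected, and `$(-1)$-connected' means non-empty. The standard tools that we need are stated in the appendix.

\section{Sectional category}

\subsection{The four invariants}

For a map $\iota\colon A\to X$ with homotopy fibre $F$, let $J_m(\iota)\to X$ be the fibrewise join of $m$ copies of the associated fibration. Its fibre is the join $F^{*m}$, and $J_0(\iota)$ is empty. Thus $J_{m+1}(\iota)$ is the $m$-th Ganea construction of \cite{DH}.

\begin{definition}[\cite{DH}]\label{four}
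Let $\iota\colon A\to X$ be a map.

1) $\secat(\iota)$ is the least $n$ such that $J_{n+1}(\iota)\to X$ has a homotopy section. We obtain $\relcat(\iota)$ by requiring also that the composite of this section with $\iota$ be homotopic to the canonical map $A\to J_{n+1}(\iota)$.

2) Consider a sequence of maps $\iota_i\colon A\to X_i$, $0\leq i\leq n$, where $\iota_0$ is a homotopy equivalence, $\iota_n\simeq\iota$, and $\iota_{i+1}$ is the homotopy pushout of a map $\tau_i\colon Z_i\to X_i$ along a map $\rho_i\colon Z_i\to A$. Then $\Pushcat(\iota)$ is the least length $n$ of such a sequence in which each composite $A\to X_i\to X_{i+1}$ is homotopic to $\iota_{i+1}$. And $\Relcat(\iota)$ is the least length of such a sequence in which each $\rho_i$ has a homotopy section $\sigma_i$ with $\tau_i\circ\sigma_i\simeq\iota_i$.
\end{definition}

For $A=*$, part 1 gives the category $\cat(X)$ and part 2 gives the strong category $\Cat(X)$. When the fibre of $J_{n+1}(\iota)$ is connected, a free section can be deformed to a pointed one. This will be the case whenever we construct a section.

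\begin{theorem}[{\cite[Theorem 18, Lemma 11, Corollary 12, Proposition 29]{DH}}]\label{known}
Let $\iota\colon A\to X$ be a map.

1) $\secat(\iota)\leq\relcat(\iota)\leq\Pushcat(\iota)\leq\Relcat(\iota)\leq\secat(\iota)+1$.

2) If $\iota$ is a homotopy pushout of a map $j$, then $\Relcat(\iota)\leq\Relcat(j)$. In particular, the homotopy cofibre of $\iota$ satisfies $\Cat(X/A)\leq\Relcat(\iota)$.

3) If $\iota$ factors up to homotopy through $\tau\colon Z\to X$, then $\secat(\tau)\leq\secat(\iota)$.
\end{theorem}

This reduces strong relative category to sectional category:

\begin{proposition}\label{criterion}
Let $n\geq0$. We have $\Relcat(\iota)\leq n+1$ if and only if $\iota$ is a homotopy pushout of a map $j$ with $\secat(j)\leq n$.
\end{proposition}

\begin{proof}
If $j$ exists, then $\Relcat(\iota)\leq\Relcat(j)\leq\secat(j)+1$ by Theorem \ref{known}.

Conversely, if $\Relcat(\iota)=0$, take $j=\iota$. If $\Relcat(\iota)=m+1$ with $0\leq m\leq n$, take for $j$ the last map $\tau_m$ in Definition \ref{four}. Since $\iota_m$ factors through $\tau_m$, we get $\secat(\tau_m)\leq\secat(\iota_m)\leq\Relcat(\iota_m)\leq m$.
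\end{proof}

\subsection{Euler classes}

We now pass to spectra parametrized by $X$, with the notation of the appendix.

\begin{definition}
For a map $f\colon B\to X$, define the \emph{Euler class} $e_f$ by the cofibre sequence
$$f_!\bS_B\longrightarrow\bS_X\xrightarrow{\ e_f\ }T_f .$$
We write $e_f^m\colon\bS_X\to T_f^{\wedge m}$ for its $m$-th smash power, and we regard it as a section of $T_f^{\wedge m}$.
\end{definition}

If $F$ is a fibre of $f$, the corresponding fibre of $T_f$ is the suspension spectrum of the unreduced suspension $SF$, pointed at one pole, and $e_f$ is given by the other pole. The natural equivalence $S(F*F')\simeq SF\wedge SF'$ identifies $e_f^m$ with the Euler class of $J_m(f)\to X$.

For a finite complex $C$, we write $\cd C\leq r$ if $H^i(C;\mathcal L)=0$ for all $i>r$ and all local coefficient systems $\mathcal L$. The next lemma is a form of the obstruction theory in \cite{KW}.

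\begin{lemma}\label{euler}
Let $f\colon B\to X$ be a map and let $C\subset X$ be a finite complex.

1) If $J_m(f)$ has a section over $C$, then $e_f^m$ vanishes on $C$.

2) The converse holds if $f$ is $(c-1)$-connected, $mc\geq3$ and $\cd C\leq 2mc-3$.
\end{lemma}

\begin{proof}
Let $E'=J_m(f)$. Let $E\to X$ be the fibration whose fibre at $x$ is the space of null-homotopies of $e_f^m$ at $x$. If $Y$ denotes the fibre of $E'$ at $x$, this is the space of paths between the two poles in $\Omega^\infty\Sigma^\infty SY$. The meridians of $SY$ define a fibrewise map $E'\to E$. Since $e_f^m$ vanishes on $C$ exactly when $E$ has a section over $C$, part 1 follows.

In part 2, the space $Y$ is $r$-connected with $r=mc-2\geq1$, by Lemma \ref{joins}. By Theorem \ref{BM}, the map from $Y$ to the space of paths between the poles in $SY$ is $(2r+1)$-connected. By Freudenthal's theorem, $SY\to\Omega^\infty\Sigma^\infty SY$ is $(2r+3)$-connected. Hence $E'\to E$ is $(2r+1)$-connected on fibres. As $2r+1=2mc-3$, Lemma \ref{lift} lifts any section of $E$ over $C$.
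\end{proof}

\subsection{Sections over a closed manifold}

In this subsection and the next, $X$ is a closed connected manifold of dimension $d$. It is the union of two non-empty compact submanifolds $N$ and $C$ of codimension zero, which meet along their common boundary $V$. We denote the inclusions by
$$\iota\colon N\to X\qquad\text{and}\qquad j\colon V\to C .$$
So $\iota$ is the homotopy pushout of $j$ along $V\to N$.

The fibres of a pushforward $\iota_!\cF$ are in general non-trivial at all points of $X$. Nevertheless, its global sections are supported in $N$:

\begin{lemma}\label{support}
Let $\cF$ be a spectrum parametrized by $N$. Every section of $\iota_!\cF$ over $X$ vanishes on $C$.
\end{lemma}

\begin{proof}
Put $\cE=\iota_!\cF$. Let $\nu$ be the parametrized sphere spectrum of the negative of the tangent bundle of $X$, and consider
$$H(N;\cF\wedge\iota^*\nu)\xrightarrow{\ a\ }H(N;\iota^*\cE\wedge\iota^*\nu)\xrightarrow{\ b\ }H(X;\cE\wedge\nu).$$
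Here $a$ is induced by the unit $\cF\to\iota^*\iota_!\cF$, and $b$ by the inclusion $\iota$. The composite $b\circ a$ is obtained by applying $H(X;-)$ to the projection equivalence $\iota_!(\cF\wedge\iota^*\nu)\simeq\iota_!\cF\wedge\nu$. Hence $b$ is surjective on homotopy groups.

Theorem \ref{PD} identifies $b$ with the extension by zero
$$\Gamma(N,V;\iota^*\cE)\simeq\Gamma(X,C;\cE)\longrightarrow\Gamma(X;\cE).$$
So every section of $\cE$ is homotopic to one which is zero on $C$.
\end{proof}

\begin{proposition}\label{stable}
For every $m\geq0$, the class $e_\iota^{m+1}$ vanishes on $X$ if and only if $e_\iota^m$ vanishes on $C$.
\end{proposition}

\begin{proof}
Write $e=e_\iota$ and $T=T_\iota$. The class $e$ vanishes on $N$, by Lemma \ref{euler}. If $e^m$ vanishes on $C$, the product $e^m\wedge e$ comes from a section relative to $C\cup N=X$, so it is zero.

Conversely, smash the cofibre sequence defining $T$ with $T^{\wedge m}$. By the projection formula, we obtain a cofibre sequence
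$$\iota_!\,\iota^*T^{\wedge m}\longrightarrow T^{\wedge m}\xrightarrow{\ 1\wedge e\ }T^{\wedge(m+1)} .$$
Its second map sends $e^m$ to $e^{m+1}$. If $e^{m+1}=0$, then $e^m$ is the image of a section of $\iota_!\,\iota^*T^{\wedge m}$. That section vanishes on $C$ by Lemma \ref{support}, and therefore so does $e^m$.
\end{proof}

\subsection{The duality theorem}

It remains to desuspend Proposition \ref{stable}.

\begin{theorem}\label{duality}
Suppose that $j\colon V\to C$ is $(c-1)$-connected and that $V\to N$ is $(q-1)$-connected, where $c,q\geq1$ and $d\geq c+2$. Let $k=\secat(\iota)$.

1) If $d\leq(2k+1)c-3$, then $J_k(\iota)$ has a section over $C$, and $J_{k-1}(\iota)$ has none.

2) If in addition $d\leq q+(k+1)c-3$, then
$$\secat(\iota)=\relcat(\iota)=\Pushcat(\iota)=\Relcat(\iota)=\secat(j)+1 .$$
\end{theorem}

\begin{proof}
The inequalities $c+2\leq d\leq(2k+1)c-3$ give $kc\geq3$. The map $\iota$ is $(c-1)$-connected, being a homotopy pushout of $j$. By Lefschetz duality, the cohomology of $C$ in degree $i$ is the homology of $(C,V)$ in degree $d-i$, with coefficients twisted by the orientation character. This homology vanishes when $d-i<c$, so
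$$\cd C\leq d-c .$$

1) Since $J_{k+1}(\iota)$ has a section, $e_\iota^{k+1}=0$. By Proposition \ref{stable}, $e_\iota^k$ vanishes on $C$. As $\cd C\leq d-c\leq2kc-3$, Lemma \ref{euler} provides a section $s$ of $J_k(\iota)$ over $C$.

Suppose that $J_{k-1}(\iota)$ had a section over $C$. Extend it, and the canonical section of $J_1(\iota)$ over $N$, across a collar of $V$. Joining the two by a partition of unity gives a section of $J_k(\iota)$ over $X$. This contradicts $\secat(\iota)=k$.

2) Let $F_0$ and $F$ be the homotopy fibres of $j$ and $\iota$ over a point of $C$. Both are $(c-2)$-connected, and the natural map $F_0\to F$ is $(c+q-3)$-connected by Theorem \ref{BM}. Factor $F_0^{*k}\to F^{*k}$ by replacing one copy of $F_0$ at a time. Each step is the join of $F_0\to F$ with a $((k-1)c-2)$-connected space, or is $F_0\to F$ itself if $k=1$. By Lemma \ref{joins}, the map
$$J_k(j)\longrightarrow J_k(\iota)|_C$$
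is therefore $(q+kc-3)$-connected on fibres. By hypothesis, $q+kc-3\geq d-c\geq2$. So Lemma \ref{lift} lifts $s$ to a section of $J_k(j)$, which means that $\secat(j)\leq k-1$.

Finally, Theorem \ref{known} and Proposition \ref{criterion} give
$$k=\secat(\iota)\leq\relcat(\iota)\leq\Pushcat(\iota)\leq\Relcat(\iota)\leq\secat(j)+1\leq k .\qedhere$$
\end{proof}

The theorem applies to the inclusion of a closed submanifold of codimension $q$, with $N$ a tubular neighbourhood. No retraction is assumed.

For $k=1$ and $c=q=3$, both inequalities read $d\leq6$. The conclusion of part 2 fails in the next dimension.

\begin{example}\label{seven}
Let $E$ be the vector bundle of rank $3$ over $S^4$ classified by twice a generator of $\pi_3(SO(3))=\Z$. Its Pontryagin class is $\pm8$. Let $X$ be the sphere bundle of $E\oplus\R$, a closed simply connected $7$-manifold. Let $N$ and $C$ be the two bundles of hemispheres, so that $V$ is the sphere bundle of $E$ and $c=q=3$. We claim that
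$$\secat(\iota)=\relcat(\iota)=\Pushcat(\iota)=1\qquad\text{and}\qquad\Relcat(\iota)=2 .$$

The manifold $X$ is the homotopy pushout of $S^4\leftarrow V\to S^4$, and the two resulting maps $S^4\to X$ are the sections given by the poles. The obstruction to a section of $V$ is a class $\alpha\in\pi_3(S^2)$, which is divisible by $2$ by our choice of $E$. The obstruction to a vertical homotopy between the poles is its suspension in $\pi_4(S^3)=\Z/2$, and this is zero. So the poles are homotopic, and $\Pushcat(\iota)\leq1$. On the other hand $\secat(\iota)\geq1$, because $H_7(N)=0$.

If $\Relcat(\iota)$ were $1$, then by Theorem \ref{known} the cofibre $X/N$ would have the homotopy type of a suspension $\Sigma B$. We exclude this by the argument of Berstein and Hilton \cite{BH}. The cofibre is the Thom space of $E$, so its reduced cohomology lies in degrees $3$ and $7$. Modulo $3$, Wu's formula for the Thom class $U$ gives $P^1U=\pm p_1(E)\,U\neq0$. The corresponding class $x\in H^2(B;\Z/3)$ would satisfy $x^3=P^1x\neq0$. But $x^2$ lies in $H^4(B;\Z/3)=0$. Hence $\Relcat(\iota)=2$, and $\secat(j)\neq0$ by Proposition \ref{criterion}.
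\end{example}

In particular, pushout category and strong relative category are different invariants, even for maps with a retraction. The two preceding inequalities of Theorem \ref{known} were already known to be strict in some cases. The Hopf map has $\secat<\relcat$ \cite[Example 21]{DH}. The base point of a co-H-space which is not a suspension \cite{BH} has $\relcat<\Pushcat$.

\subsection{Aspherical spaces}

For the inclusion of the base point in an aspherical complex $BG$, the two ends of the chain have a meaning in group theory. Let $\cd G$ and $\gd G$ be the cohomological and geometric dimensions of $G$. By the theorems of Eilenberg and Ganea \cite{EG}, Stallings \cite{Sta} and Swan \cite{Swa}, we have $\cat(BG)=\cd G$. We also have $\gd G=\cd G$, except possibly when $\cd G=2$ and $\gd G=3$.

\begin{theorem}\label{aspherical}
For every group $G$, we have $\Cat(BG)=\gd G$.
\end{theorem}

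\begin{proof}
The skeleta of a model with one vertex give $\Cat(BG)\leq\gd G$, and we have $\Cat(BG)\geq\cat(BG)=\cd G$. So it suffices to prove that $\Cat(BG)\leq2$ implies $\gd G\leq2$.

If $\Cat(BG)\leq2$, then $BG$ is the homotopy cofibre of a map $Z\to W$, where $W$ is a suspension. In particular, $W$ is connected and $\Phi=\pi_1(W)$ is free. If $Z$ is not connected, attach arcs joining its components, and attach the same arcs to $W$. The cofibre does not change and $\Phi$ remains free. So we may assume that $Z$ is connected.

Let $S\subset\Phi$ be the image of $\pi_1(Z)$ and let $R$ be its normal closure. Then $G=\Phi/R$ by van Kampen's theorem. Let $\widetilde W$ be the preimage of $W$ in the universal cover $\widetilde Y$ of $Y=W\cup CZ$. It is connected, with fundamental group $R$. The cover $\widetilde Y$ is obtained from $\widetilde W$ by attaching one copy of the cone $CZ$ for each element of $G$. Since $\widetilde Y$ is contractible, the boundary map
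$$\Z G\otimes H_1(Z)=H_2(\widetilde Y,\widetilde W)\longrightarrow H_1(\widetilde W)=R^{\rm ab}$$
is an isomorphism. It factors as
$$\Z G\otimes H_1(Z)\longrightarrow\Z G\otimes S^{\rm ab}\longrightarrow R^{\rm ab},$$
and the first of these maps is onto. So the second is an isomorphism.

Now $S$ is free, being a subgroup of $\Phi$. Take a basis of $\Phi$ as generators and a basis of $S$ as relators. This is a presentation of $G$. Let $K$ be its $2$-complex. Then $H_2(\widetilde K)$ is the kernel of $\Z G\otimes S^{\rm ab}\to R^{\rm ab}$, which is zero. Hence $\widetilde K$ is contractible and $\gd G\leq2$.
\end{proof}

Thus the Eilenberg--Ganea conjecture is equivalent to the equality $\cat=\Cat$ for aspherical complexes. The preprint \cite[Theorem 1.1]{OAI} constructs a finitely generated group with $\cd G=2$ and $\gd G=3$. It is used only in the following statement.

\begin{corollary}
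There is an aspherical complex of dimension $3$ with category $2$ and strong category $3$.
\end{corollary}

\section{Complexity}

\subsection{Complexity of a closed manifold}

Let $M$ be a closed connected manifold of dimension $n\geq2$, and let $\Delta_r\colon M\to M^r$ be the diagonal, $r\geq2$. We write $\compl_r(M)=\secat(\Delta_r)$ and $\Compl_r(M)=\Relcat(\Delta_r)$. For $r=2$ these are the complexity and the strong complexity of \cite{DH}, and we omit the index.

Choose a Riemannian metric and a small $\varepsilon>0$, and let
$$N=\Bigl\{(x_1,\dots,x_r)\ :\ \sum_{i\geq2}\operatorname{dist}(x_1,x_i)^2\leq\varepsilon^2\Bigr\}.$$
This is a tubular neighbourhood of the diagonal. Let $j_r\colon\partial N\to M^r\setminus\Delta_r(M)$ be the inclusion. For $r=2$, it is the usual map $SM\to F(M,2)$.

\begin{theorem}\label{complexity}
Suppose that $M$ is $(c-1)$-connected, $c\geq1$, and let $k=\compl_r(M)$. If
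$$rn\leq(2k+1)c-3\qquad\text{and}\qquad n\leq(k+1)c-3,$$
then
$$\compl_r(M)=\relcat(\Delta_r)=\Pushcat(\Delta_r)=\Compl_r(M)=1+\secat(j_r).$$
\end{theorem}

\begin{proof}
We apply Theorem \ref{duality} to $X=M^r$, with $C$ the closure of the complement of $N$. The inclusions $\Delta_r(M)\subset N$ and $C\subset M^r\setminus\Delta_r(M)$ are homotopy equivalences. We have $d=rn$, and we may take $q=(r-1)n$, since $N$ is a disc bundle of this rank. As $M$ is closed, $c\leq n$, so $d\geq c+2$.

The first projection makes $(C,V)$ a bundle of pairs over $M$. Its fibre is $(L,S^{q-1})$, where $L$ is $M^{r-1}$ with an open disc removed. If $c<q$, then $L$ is $(c-1)$-connected by general position. If $c=q$, then $M^{r-1}$ is a homotopy sphere and $L$ is contractible. In both cases $S^{q-1}$ is $(c-2)$-connected, so the pair $(L,S^{q-1})$ is $(c-1)$-connected. The same then holds for $(C,V)$.

The two inequalities of Theorem \ref{duality} are exactly those of the statement.
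\end{proof}

For $r=2$ the theorem describes an optimal motion planner. Think of a point of $M\times M$ as the positions of two robots which have to meet. One of the $k+1$ rules treats all pairs of nearby robots, by the shortest geodesic. The other $k$ rules bring two distinct robots close to each other, \emph{without any collision on the way}.

There is also a consequence for the cut locus, that is, the closed set of pairs $(x,y)$ such that $y$ is a cut point of $x$. Its complement carries the geodesic rule, so at least $k$ rules are needed on a neighbourhood of it. This inequality is observed in \cite{BC}. The cut locus lies in $F(M,2)$, so part 1 of Theorem \ref{duality} shows that $k$ rules suffice when $2n\leq(2k+1)c-3$. In this range, the complexity of $M$ can therefore be read off from the cut locus of any metric.

\subsection{Manifolds in the range}

\begin{corollary}
The conclusion of Theorem \ref{complexity} holds in each of the following cases.

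1) $r=2$ and $M$ is simply connected and symplectic.

2) $r=2$ and $\compl(M)\geq n+2$. This includes the negatively curved manifolds, and the projective spaces $\R P^n$ which do not immerse in $\R^{n+1}$.

3) $r\geq3$ and $M$ is aspherical.
\end{corollary}

\begin{proof}
In case 1, we take $c=2$, and $k=n$ by \cite{FTY}. The inequalities become $2n\leq4n-1$ and $n\leq2n-1$.

In the other cases we take $c=1$, and the inequalities become $rn\leq2k-2$ and $n\leq k-2$. For $r=2$, both follow from $k\geq n+2$. A closed negatively curved manifold has $k=2n$ by \cite{Dra20}. For $n\neq1,3,7$, the complexity of $\R P^n$ is its immersion dimension \cite{FTY}, and the three excluded spaces immerse in $\R^{n+1}$.

In case 3, the homotopy pullback of $\Delta_r$ along $\{*\}\times M^{r-1}\subset M^r$ is the inclusion of a point. So $k\geq\cat(M^{r-1})=(r-1)n$. Both inequalities then follow from $(r-2)n\geq2$.
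\end{proof}

\appendix
\section{Toolbox}

We use parametrized spectra in the homotopy invariant sense \cite{MS}. The sphere spectrum over $X$ is $\bS_X$, and $\wedge$ is the fibrewise smash product. For $f\colon B\to X$, the pullback $f^*$ has a left adjoint $f_!$. The \emph{projection formula} says that the natural map
$$f_!(\cF\wedge f^*\cE)\longrightarrow f_!\cF\wedge\cE$$
is an equivalence. We write $H(X;\cE)$ for the pushforward of $\cE$ to a point, so that $H(X;f_!\cF)\simeq H(B;\cF)$. We write $\Gamma(X;\cE)$ for the spectrum of sections, and $\Gamma(X,C;\cE)$ for the fibre of the restriction to $C$.

\begin{theorem}[Poincar\'e--Lefschetz duality \cite{MS}]\label{PD}
Let $W$ be a compact manifold and let $\nu$ be the parametrized sphere spectrum of the negative of its tangent bundle. There is an equivalence
$$\Gamma(W,\partial W;\cE)\simeq H(W;\cE\wedge\nu),$$
natural in $\cE$. For the inclusion of a compact submanifold of codimension zero in a closed manifold, it carries extension by zero to the map induced by the inclusion.
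\end{theorem}

\begin{theorem}[Blakers--Massey, see \cite{Goo}]\label{BM}
If the maps $V\to C$ and $V\to N$ are $a$-connected and $b$-connected, with $a,b\geq0$, then the map from $V$ to the homotopy pullback of $C$ and $N$ over their homotopy pushout is $(a+b-1)$-connected.
\end{theorem}

\begin{lemma}\label{joins}
Let $s,t\geq-1$. The join of an $s$-connected space and a $t$-connected space is $(s+t+2)$-connected. The join of an $s$-connected map with a $t$-connected space is an $(s+t+2)$-connected map. In particular, the join of $m\geq1$ spaces which are $(c-2)$-connected is $(mc-2)$-connected.
\end{lemma}

\begin{proof}
For the second assertion, represent the map by a CW pair whose relative cells have dimension at least $s+1$. Represent the space by a complex whose cells, apart from one vertex, have dimension at least $t+1$. Joining with that vertex gives cones, which may be collapsed. The remaining relative cells of the join have dimension at least $(s+1)+(t+1)+1$. The first assertion is the case of the inclusion of a point, and the last follows by induction.
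\end{proof}

\begin{lemma}\label{lift}
Let $E'\to E$ be a map of fibrations over a finite complex $C$ which is $r$-connected on each fibre, with $r\geq2$. If $\cd C\leq r$, then every section of $E$ lifts to $E'$ up to vertical homotopy.
\end{lemma}

\begin{proof}
Replace $E'\to E$ by a fibration and pull it back along the section. We get a fibration over $C$ whose fibres are $(r-1)$-connected, hence simply connected. The obstructions to a section lie in groups $H^{i+1}(C;\mathcal L_i)$ with $i\geq r$, and these vanish.
\end{proof}

\end{document}
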